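# Optimal Temporal Post-Selection and the Rate Limit of Continuous-Wave Four-Photon Hong-Ou-Mandel Interference

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hong-Ou-Mandel interference between continuous-wave photon-pair sources relies on temporal post-selection, which is usually optimized by tuning rectangular coincidence windows. Here, we optimize over all acceptance rules that depend on the four detection times. For ideal microring sources, the optimal rule depends only on the order of the detections and on the gap between the middle two. We derive its trade-off between rate and visibility in closed form. At 99% visibility, it accepts 19 times as many events as a cubic window and more than twice as many as any window confined to the exponential flanks of the wave packets. We then include accidental coincidences and Gaussian timing jitter $\sigma$, and optimize over pair rate and biphoton waveform as well. At visibility $1-\delta$, the largest possible four-fold rate scales as $\delta^2/(\sigma\sqrt{\ln(1/\delta)})$ for $\delta\to0$. Microring sources with order-based selection reach this scaling, whereas centered rectangular windows limit them to order $\delta^3/\sigma$.

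## 1. Introduction

Hong-Ou-Mandel (HOM) interference [1] between independent sources sets the fidelity of entanglement swapping [2]. With continuous-wave (CW) pumping, the sources need no common optical clock, because interfering events are selected afterwards from their time tags [3–5]. The usable rate and the visibility are then properties of the selection rule as much as of the sources.

Baghdasaryan et al. [6] optimized the window width and the coherence time for a given timing jitter. Häussler et al. [7] resolved the full three-dimensional coincidence distribution of two microring resonators (MRRs) and scanned rectangular windows through it. They found that the count rate collapses as the visibility approaches unity. Hirano, Yamamoto and Ikuta [8] showed for one-sided exponential wave packets that this can be avoided. A window placed on the exponential flank of both heralded packets has a mode overlap that does not depend on the delay between the heralds, and several such windows can be combined. The dependence of interference on detection times has also been studied for single emitters [9,10] and cascades [11]. To our knowledge, neither the best selection rule nor the highest rate permitted by jitter and multi-pair emission has been determined.

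In this work, we address both questions within the model of Ref. [7]. For MRRs, we find the optimal rule and its exact rate at every visibility in the ideal case. The flank cancellation of Ref. [8] supplies the unit-visibility end point of this curve. Already at 99% visibility, however, more than half of the optimal rate comes from events that flank windows exclude. We then prove an upper bound on the rate for arbitrary waveforms, pair rates and rules, and construct a rule that matches its scaling. The work is theoretical, and all predicted values are evaluations of the formulas given below.

Sec. 2 defines the model. Sec. 3 derives the optimal rule and treats accidentals and jitter. Sec. 4 compares it with existing methods and states the rate limit, and Sec. 5 concludes. The longer proofs are given in the appendices.

## 2. Theoretical Background

### 2.1 Four-Fold Distribution

Sources S1 and S2 send heralding photons to detectors A and D. Their idler photons meet at a balanced beam splitter with outputs B and C. We write $\tau_{XY}=t_Y-t_X$, so that a four-fold event is a point $\mathbf t=(\tau_{AB},\tau_{AC},\tau_{AD})$.

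Source $k$ has a normalized biphoton waveform $\psi_k(\tau)$, with $p_k=|\psi_k|^2$. Its detected pair rate, summed over both outputs, is $P_k$, and we set $P=\sqrt{P_1P_2}$. The amplitudes for both idlers being reflected (RR) or transmitted (TT) are [7]

$$
\mathcal A_{RR}=\tfrac P2\,\psi_1(\tau_{AB})\,\psi_2(\tau_{DC}),\qquad 
\mathcal A_{TT}=\tfrac P2\,\psi_1(\tau_{AC})\,\psi_2(\tau_{DB}). \tag{1}
$$

They define the rate densities $r_{RR}=|\mathcal A_{RR}|^2$, $r_{TT}=|\mathcal A_{TT}|^2$ and $r_{\rm HOM}=|\mathcal A_{RR}-\mathcal A_{TT}|^2$.

By MRR sources we mean two sources with the low-gain waveform

$$
\psi(\tau)=\sqrt{\gamma/2}\;e^{-\gamma|\tau|/2}. \tag{2}
$$

Their natural unit of four-fold rate is $R_*=P^2/\gamma$.

### 2.2 Accidental Four-Folds

Let $R_A$, $R_B=R_C$ and $R_D$ be the single-count rates. The accidental density is [7]

$$
r_{\rm acc}=\tfrac{P_1}{2}R_BR_D\,[p_1(\tau_{AB})+p_1(\tau_{AC})]+\tfrac{P_2}{2}R_AR_B\,[p_2(\tau_{DB})+p_2(\tau_{DC})]+R_AR_B^2R_D. \tag{3}
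$$

We keep the last term, which Ref. [7] neglects. The model is then exact for identical sources in Gaussian states (Appendix A).

The mean heralding efficiency $\eta$ is defined by $\eta^2=P^2/(R_B\sqrt{R_AR_D})$. For MRRs we also use $\epsilon_1=4R_AR_B/(\gamma P_1)$ and $\epsilon_2=4R_DR_B/(\gamma P_2)$. These are the ratios of background to peak in the two-fold histograms.

### 2.3 Acceptance Rules

An acceptance rule is a function $0\le w(\mathbf t)\le1$ that gives the probability of keeping an event. With $r_0=r_{\rm HOM}+r_{\rm acc}$ and $r_\infty=r_{RR}+r_{TT}+r_{\rm acc}$, we define

$$
R_0=\int w\,r_0\,d^3t,\qquad R_\infty=\int w\,r_\infty\,d^3t,\qquad V=1-\frac{R_0}{R_\infty}. \tag{4}
$$

We call $R_\infty$ the rate and $\delta=1-V$ the error. The rate can be measured for any rule by the dual-channel delay of Ref. [7]. One applies the same $w$ once after shifting the tags of C and D by a large delay, and once after shifting those of B and D. The two results are added, with the flat last term of Eq. (3) counted only once.

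Timing jitter adds independent Gaussian errors of standard deviation $\sigma$ to the four tags. Its effect can be written in two equivalent ways. Either the densities are convolved with the jitter, or $w$ is replaced by the probability $W(\mathbf t)$ of accepting an event with true delays $\mathbf t$. We write $Q(x)$ for the upper tail probability of the standard normal distribution.

## 3. Post-Processing Methods

We first treat MRR sources without accidentals or jitter, and then add these effects in turn.

### 3.1 Time-Ordered Mapping

We sort the four tags of an event and call the successive gaps $x_1,x_2,x_3$. Each of the 24 orderings of the channels maps onto the octant $x_j\ge0$ with unit Jacobian. Writing H for a herald and I for an idler, we distinguish two classes:

- **Separated events** have the pattern HHII or IIHH (8 orderings).
- **Interleaved events** have the pattern HIHI, IHIH, HIIH or IHHI (16 orderings).

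By Eq. (2), each amplitude depends only on the sum of the two absolute delays within the pairs. For a separated event, this sum is $x_1+2x_2+x_3$ on both paths. With $r_*=P^2\gamma^2/16$,

$$
r_{RR}=r_{TT}=r_*e^{-\gamma(x_1+2x_2+x_3)},\qquad r_{\rm HOM}=0. \tag{5}
$$

This is the cancellation used in Ref. [8], here on both flanks of the waveform.

For an interleaved event, one path pairs the first tag with the second and the third with the fourth, giving the sum $x_1+x_3$. The other path gives $x_1+2x_2+x_3$. Therefore

$$
r_{RR}+r_{TT}=r_*e^{-\gamma(x_1+x_3)}\big(1+e^{-2\gamma x_2}\big),\qquad 
r_{\rm HOM}=r_*e^{-\gamma(x_1+x_3)}\big(1-e^{-\gamma x_2}\big)^2. \tag{6}
$$

The local visibility is thus $1$ for separated events and $\operatorname{sech}(\gamma x_2)$ for interleaved events. The outer gaps carry no which-path information.

### 3.2 Optimal Acceptance Rule

The optimum follows from the Neyman-Pearson argument [12]. For $0<\lambda<1$, let $w_\lambda$ accept exactly the events with $r_0\le\lambda r_\infty$. Denote its rate by $R_\lambda$ and its error by $\delta_\lambda<\lambda$. Any other rule satisfies $(w-w_\lambda)(\lambda r_\infty-r_0)\le0$ at every point, and integration gives

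$$
(\lambda-\delta)R_\infty\le(\lambda-\delta_\lambda)R_\lambda . \tag{7}
$$

Hence $\delta\le\delta_\lambda$ implies $R_\infty\le R_\lambda$.

By Eqs. (5) and (6), this threshold rule has a simple form, which we call the **ordering rule**: *keep every separated event, and keep an interleaved event if its middle gap is at most $\ell$.*

Integrating Eq. (5) over its 8 orderings gives $R_*/2$. Integrating Eq. (6) over $x_1$, $x_3$ and its 16 orderings gives the rate $P^2(1+e^{-2\gamma x_2})\,dx_2$, of which interference removes $2P^2e^{-\gamma x_2}dx_2$. The optimal trade-off is therefore

$$
\boxed{\;R_\infty=R_*\Big(1+\gamma\ell-\tfrac12e^{-2\gamma\ell}\Big),\qquad V=\frac{5-4e^{-\gamma\ell}}{2+2\gamma\ell-e^{-2\gamma\ell}}\;} \tag{8}
$$

As $\ell$ runs from $0$ to $\infty$, Eq. (8) covers every visibility in $(0,1]$, and no rule has a higher rate at the same visibility. The end point $\ell=0$ is also optimal, because $V=1$ forces $w=0$ on almost all interleaved events. Near this point,

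$$
R_\infty=R_*\Big[\tfrac12+(12\,\delta)^{1/3}+O(\delta^{2/3})\Big]. \tag{9}
$$

The cube root means that a very small loss of visibility buys a large gain in rate. Appendix B extends Eq. (8) to asymmetric waveforms.

### 3.3 Accidental Coincidences

Eq. (7) does not depend on the form of the densities. The threshold on $r_0/r_\infty$ thus remains optimal when accidentals and jitter are included.

Accidentals make this threshold reject events with large gaps. A convenient substitute is the **truncated ordering rule**. It requires $x_1,x_3\le X$ for all events, $s\le x_2\le Y$ for separated events, and $x_2\le\ell$ for interleaved events. Its rate and visibility are given in closed form in Appendix C.

### 3.4 Timing Jitter

Jitter can make an interleaved event appear separated. A guard interval $s\ge0$ suppresses this error. In the absence of accidentals, the rule that keeps all separated events with recorded gap $x_2\ge s$ satisfies (Appendix D)

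$$
R_\infty\ge\tfrac12R_*e^{-2\gamma s},\qquad 
R_0\le\frac{2}{3\sqrt\pi}\,R_*\,(\gamma\sigma)^3\,e^{-s^2/4\sigma^2}. \tag{10}
$$

Even without a guard, $\delta\le0.76(\gamma\sigma)^3$ at a rate of at least $R_*/2$. By comparison, selecting on the herald delay alone leaves $\delta\simeq(\gamma\sigma)^2/2$ even as the window and the rate shrink to zero (Appendix C). For $\gamma\sigma\approx0.046$, as in Ref. [7], these errors are below $8\times10^{-5}$ and about $10^{-3}$, respectively.

## 4. Results

### 4.1 Comparing Different Methods

Table 1 compares Eq. (8) with the two window choices of Ref. [7]. One is a cube, and the other is a narrow herald window with wide idler windows, as also used in Ref. [6]. The flank windows of Ref. [8] contain only separated events. They cannot exceed $R_*/2$, even when extended to both flanks and both orders of the heralds.

**Table 1.** Rate $R_\infty/R_*$ for MRR sources without accidentals or jitter.

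| Rule | $V=95\%$ | $99\%$ | $99.9\%$ | $100\%$ |
|---|---|---|---|---|
| Cubic window [7] | 0.41 | 0.057 | 0.0024 | 0 |
| Herald window only [6,7] | 0.87 | 0.36 | 0.11 | 0 |
| Flank windows [8], upper bound | 0.50 | 0.50 | 0.50 | 0.50 |
| Ordering rule (optimal) | **1.63** | **1.10** | **0.75** | 0.50 |

At 99% visibility, the optimum exceeds these three methods by factors of 19, 3.0 and at least 2.2.

### 4.2 Four-Fold Count Rates with Accidentals

We next insert the source parameters of Ref. [7] and neglect jitter, as that work does. We take $1/\gamma=220$ ps and read the stated 500 ps two-fold window as $\pm250$ ps, which captures 67.9% of the pairs.

The reported pair rates of 17 and 19 kpairs/s then give $P_1=25.0\times10^3\,{\rm s^{-1}}$ and $P_2=28.0\times10^3\,{\rm s^{-1}}$, so $R_*=554\,{\rm h^{-1}}$. The coincidence-to-accidental ratios of 36 and 95 give $\epsilon_1=0.0166$ and $\epsilon_2=0.0063$.

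**Table 2.** Predictions including accidentals. Rule parameters are in units of $1/\gamma$, with $s=0$. The flat boxes have half-width $\beta$ for the idlers and $d$ for the heralds. The flat boxes and ordering rules are examples and have not been fully optimized.

| Rule | $V$ | $R_\infty$ (h$^{-1}$) |
|---|---|---|
| Cube, side 300 ps | 94.7% | 88 |
| Flat box, $(\beta,d)=(1.3,\,0.45)$ | 94.7% | 136 |
| Ordering rule, $(X,Y,\ell)=(1.1,\,0.7,\,0.3)$ | 94.8% | **233** |
| Cube, side 600 ps | 88.3% | 386 |
| Flat box, $(\beta,d)=(2.5,\,1.0)$ | 88.3% | 489 |
| Ordering rule, $(X,Y,\ell)=(2.2,\,1.2,\,0.7)$ | 88.3% | **725** |

The predicted cube rates agree with the measured 83 and 387 h$^{-1}$. The measured visibilities, 93.2% and 84.6%, are lower than predicted, which Ref. [7] attributes to imperfections outside the model.

At equal model visibility, the ordering rule raises the two rates by factors of 2.7 and 1.9. A flatter box recovers only part of this gain in the examples shown. At $V=88.3\%$, any rule confined to separated events is limited to $R_*/(2V)=314\,{\rm h^{-1}}$. These predictions can be tested on the time tags already recorded.

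### 4.3 Maximum Four-Fold Count Rate

The rate can also be raised by pumping harder or by shortening the waveform. The first adds accidentals, and the second increases the effect of jitter.

Let $R_{\max}(\delta)$ be the supremum of $R_\infty$ over **all waveforms $\psi_1,\psi_2$, all pair rates and all acceptance rules** with $V\ge1-\delta$, at given $\eta$ and $\sigma$. For every $0<\delta<1$,

$$
R_{\max}(\delta)\le\frac{\eta^4\,\delta^2}{128\sqrt\pi\,\sigma\,(1-\delta)^3}. \tag{11}
$$

For example, with $\eta=1$ and $\sigma=10$ ps, no pair of sources in this model exceeds $4.6\times10^4$ events per second at 99% visibility.

As $\delta\to0$, the scaling is determined completely:

$$
\boxed{\;\big(c_--o(1)\big)\frac{\eta^4\delta^2}{\sigma\sqrt{\ln(1/\delta)}}\le R_{\max}(\delta)\le\big(c_++o(1)\big)\frac{\eta^4\delta^2}{\sigma\sqrt{\ln(1/\delta)}}\;} \tag{12}
$$

Here $c_-=2.1\times10^{-5}$ and $c_+=1/(32\sqrt2)$. The upper bounds are proved in Appendix E. The lower bound is attained by MRR sources with the truncated ordering rule, the guard $s=2\sigma\sqrt{\ln(1/\delta)}$ and the linewidth $\gamma=1/(4s)$ (Appendix D). No other waveform can therefore improve on the scaling of an MRR. The constants are far apart, and Eq. (11) is the stronger upper bound at practical visibilities.

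Rectangular windows centered at zero delay do not reach this scaling. For MRR sources and small $\delta$, every choice of the three widths, the linewidth and the pair rates obeys

$$
R_\infty\le C\,\eta^4\delta^3/\sigma, \tag{13}
$$

where $C$ is an absolute constant (Appendix F). The advantage of order-based selection over the windows of Refs. [6,7] thus grows without bound as $V\to1$. Eq. (13) does not apply to off-center windows such as those of Ref. [8].

### 4.4 Entanglement Swapping

The gain in visibility carries over to swapping. Suppose that both sources emit the polarization state $|\Phi^+\rangle$, and neglect accidentals. A horizontal photon at B and a vertical photon at C leave the outer photons in a state proportional to $\mathcal A_{RR}|hv\rangle-\mathcal A_{TT}|vh\rangle$. Its singlet weight is

$$
\tfrac12|\mathcal A_{RR}+\mathcal A_{TT}|^2=r_{RR}+r_{TT}-\tfrac12r_{\rm HOM}.
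$$

The opposite polarization pattern gives the same weight. Integrating against $w$ shows that the known relation between fidelity and visibility, $\mathcal F=(1+V)/2$ [13,14], holds for every acceptance rule. Eq. (8) is therefore also the optimal trade-off between singlet fidelity and rate under temporal selection.

## 5. Conclusion and Outlook

We have determined the optimal temporal post-selection for CW four-photon interference. For ideal MRRs it requires only sorting four time tags and testing one gap, and its performance is given by Eq. (8). With accidentals and jitter, Eq. (12) fixes the scaling of the highest rate available to any waveform and any rule.

The bounds concern one frequency channel, linear detection and rules based on four tags. They do not cover multiplexing or vetoes on additional clicks. The achievable rates assume matched sources and no detector dead time, and a mismatch sets an error floor (Appendix B). The sharp constant in Eq. (12), and the waveform that attains it, remain open.

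## Appendix A: Four-Fold Density of Gaussian Sources

Consider two identical, independent, nondegenerate sources in zero-mean Gaussian states, and apply the Gaussian moment theorem (see, e.g., Ref. [15]). Let $\hat a,\hat b,\hat c,\hat d$ be the fields at the four detectors.

The correlation $\langle\hat b^\dagger\hat c\rangle$ is half the difference of the two idler coherence functions, so it vanishes. Apart from the single-count rates, the only nonzero contractions are then $M_{XY}$, between the annihilation operators of a herald $X$ and an output $Y$, and their conjugates. They satisfy $|M_{XY}|^2=P_kp_k(\tau_{XY})/2$.

We group the terms of $\langle\hat a^\dagger\hat b^\dagger\hat c^\dagger\hat d^\dagger\hat d\hat c\hat b\hat a\rangle$ by the number of channels contracted with their own adjoint:

- Four such channels give the last term of Eq. (3).
- Two such channels give its other four terms.
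- No such channel gives $|M_{AB}M_{DC}+M_{AC}M_{DB}|^2$, which equals $r_{\rm HOM}$ because of the beam-splitter sign.

The sum is $r_0$, with $\psi$ the waveform at the actual gain.

## Appendix B: Asymmetric and Mismatched Sources

Let $p(\tau)$ decay with time constant $T_+$ for $\tau>0$ and $T_-$ for $\tau<0$. Then $\psi\propto e^{-\bar\gamma|\tau|/2}e^{\kappa\tau}$ for some constant $\kappa$, with $\bar\gamma=(T_+^{-1}+T_-^{-1})/2$.

The factor $e^{\kappa(t_B+t_C-t_A-t_D)}$ is common to both paths. The local visibilities of Sec. 3.1 therefore hold with $\bar\gamma$ in place of $\gamma$, and the ordering rule remains optimal.

The separated events contribute $P^2T_0$, with $T_0=(T_+^3+T_-^3)/(T_++T_-)^2$. The four interleaved patterns cover all signs of the two delays within the pairs, so their outer gaps integrate to unity. Hence

$$
R_\infty=P^2\Big[T_0+\ell+\frac{1-e^{-2\bar\gamma\ell}}{2\bar\gamma}\Big],\qquad 
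VR_\infty=P^2\Big[T_0+\frac{2(1-e^{-\bar\gamma\ell})}{\bar\gamma}\Big]. \tag{14}
$$

For $T_-\to0$, which is the one-sided case of Ref. [8] up to time reversal, interleaved events no longer interfere.

Now take symmetric waveforms with linewidths $\gamma_1,\gamma_2$ and idler detuning $\Omega$. On separated events, the two amplitudes are a common factor times $e^{-\gamma_1z/2}$ and $e^{-\gamma_2z/2-i\Omega z}$, where $z=|t_B-t_C|$. The common factor is independent of $z$ when the other two gaps are held fixed. Integrating over $z$ gives

$$
V=\frac{4\gamma_1\gamma_2}{(\gamma_1+\gamma_2)^2+4\Omega^2}.
$$

This is the usual overlap of two exponential packets (compare Ref. [8]). At $\Omega=0$, the coherence times of 433 and 445 ps in Ref. [7] give $\delta=1.9\times10^{-4}$.

## Appendix C: Closed Forms for Finite Windows

Set $\gamma=1$ and $\sigma=0$. Let $S$, $I$ and $N$ be the accepted integrals of $r_{RR}+r_{TT}$, $r_\infty-r_0$ and $r_{\rm acc}$, in units of $R_*$. Then $R_\infty=(S+N)R_*$ and $V=I/(S+N)$.

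**Truncated ordering rule.** The rule is symmetric under exchange of A and D. We may therefore replace $r_{\rm acc}/r_*$ by $\bar\epsilon\,\Sigma+\epsilon_1\epsilon_2$. Here $\bar\epsilon=(\epsilon_1+\epsilon_2)/2$, and $\Sigma$ is the sum of $e^{-|\tau|}$ over the four herald-idler delays. The three cases are:

- HHII and IIHH: $\Sigma=e^{-x_2}(1+e^{-x_1})(1+e^{-x_3})$.
- HIHI and IHIH: $\Sigma=e^{-x_1}+e^{-x_3}+e^{-x_2}(1+e^{-x_1-x_3})$.
- HIIH and IHHI: $\Sigma=(e^{-x_1}+e^{-x_3})(1+e^{-x_2})$.

Each case contains 8 orderings. With $F=1-e^{-X}$, integration gives

$$
\begin{aligned}
S&=F^2\big[\tfrac12(e^{-2s}-e^{-2Y})+\ell+\tfrac12(1-e^{-2\ell})\big],\\
I&=F^2\big[\tfrac12(e^{-2s}-e^{-2Y})+2(1-e^{-\ell})\big],\\
N&=\tfrac{\bar\epsilon}{2}\big[(X+F)^2(e^{-s}-e^{-Y}+1-e^{-\ell})+4XF\ell\big]+\epsilon_1\epsilon_2X^2\big[\tfrac12(Y-s)+\ell\big].
\end{aligned} \tag{15}
$$

**Centered box.** Let $|\tau_{AB}|,|\tau_{AC}|\le\beta$ and $|\tau_{AD}|\le d\le\beta$, and set $E=e^{-\beta}$. For $0\le y\le\beta$,

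$$
\int_{-\beta}^{\beta}e^{-|b-y|}db=2-2E\cosh y,\qquad 
\int_{-\beta}^{\beta}e^{-(|b|+|b-y|)/2}db=e^{-y/2}(2-E+y-Ee^y).
$$

It follows that

$$
\begin{aligned}
S&=(1-E)(d-E\sinh d),\qquad I=\tfrac14\int_0^d e^{-y}(2-E+y-Ee^y)^2dy,\\
N&=\epsilon_2(1-E)\beta d+\epsilon_1\beta(d-E\sinh d)+\tfrac12\epsilon_1\epsilon_2\beta^2d .
\end{aligned} \tag{16}
$$

The cube has $d=\beta$. The herald window is the limit $\beta\to\infty$ without accidentals. Its visibility at herald delay $y\ge0$ is $e^{-y}(1+y/2)^2=1-y^2/4+O(y^3)$. Jitter of variance $2\sigma^2$ in this delay gives the error floor quoted in Sec. 3.4.

## Appendix D: The Ordering Rule with Jitter

**Rate.** Consider RR events with recorded delays $u=\tau_{AB}$ and $v=\tau_{DC}$. These are independent, and each has the density $p$ convolved with the two-fold jitter.

An event is accepted as HHII when $u,v\ge s$ and $s-v\le\tau_{AD}\le u-s$. This interval has length $u+v-2s$. The pattern IIHH and the TT path each double the result, so

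$$
R_\infty=2P^2\,\Pr(u\ge s)\;\mathbb E(u-s)_+ . \tag{17}
$$

Jitter cannot decrease the expectation, by Jensen's inequality. Nor can it decrease the probability, because a symmetric unimodal density gives a symmetric convex set the most mass when it is unshifted [16]. The jitter-free values are $e^{-\gamma s}/2$ for the probability and $e^{-\gamma s}/(2\gamma)$ for the expectation. This proves the first part of Eq. (10).

**Error.** Set $\gamma=1$. Only truly interleaved events contribute to $r_{\rm HOM}$. For such an event, let $y>0$ be the time of the later herald minus that of the earlier idler. Acceptance as HHII requires the jitter to shift these two tags against each other by at least $y+s$. This has probability $Q\big((y+s)/(\sqrt2\sigma)\big)$.

For the four interleaved patterns, $y$ equals $x_2$, $x_1+x_2$, $x_2+x_3$ and $x_1+x_2+x_3$. By Eq. (6), the distribution of $y$ under $r_{\rm HOM}$ has the Laplace transform

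$$
\frac{R_*}{4}\,\frac{2}{z(z+1)(z+2)}\Big(1+\frac1{z+1}\Big)^2 .
$$

Its density is therefore $R_*[1-e^{-y}(1+y/2)^2]$. The derivative of the bracket is $\tfrac y2(1+\tfrac y2)e^{-y}\le y/2$, so the density is at most $R_*y^2/4$. Acceptance as IIHH contributes equally, and

$$
R_0\le\frac{R_*}{2}\int_0^\infty y^2\,Q\Big(\frac{y+s}{\sqrt2\sigma}\Big)dy .
$$

The second part of Eq. (10) follows from $Q(x+x')\le Q(x)e^{-x'^2/2}$ for $x,x'\ge0$, together with $\int_0^\infty x^2Q(x)\,dx=2/(3\sqrt{2\pi})$.

**Lower bound in Eq. (12).** Take identical sources, so that $\epsilon_1=\epsilon_2=\epsilon=4P/(\eta^2\gamma)$ and $R_*=\eta^4\gamma\epsilon^2/16$. Choose

$$
s=2\sigma\sqrt{\ln(1/\delta)},\qquad \gamma=\frac1{4s},\qquad X=\frac1\gamma,\qquad Y=s+\frac{\ln2}{\gamma},\qquad \ell=0 .
$$

Then $\gamma\sigma\to0$ as $\delta\to0$. This rule accepts a subset of the events counted in Eq. (10), so its accepted $r_{\rm HOM}$ is $o(\delta)R_*$.

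In units of $1/\gamma$, the accepted region is fixed and bounded, and the densities are Lipschitz. Jitter therefore changes $S$ and $N$ only by factors $1+O(\gamma\sigma)$. With $F=1-e^{-1}$, Eq. (15) gives

$$
S\simeq\tfrac38F^2e^{-1/2},\qquad N\simeq\tfrac14\,\epsilon\,(1+F)^2e^{-1/4}.
$$

The condition $V\ge1-\delta$ is thus met with $\epsilon=(1-o(1))\,\tfrac32\,\delta\,e^{-1/4}F^2/(1+F)^2$. The resulting rate is

$$
R_\infty=(1-o(1))\,\frac{27F^6}{4096\,e\,(1+F)^4}\,\frac{\eta^4\delta^2}{\sigma\sqrt{\ln(1/\delta)}} .
$$

The prefactor equals $2.18\times10^{-5}>c_-$.

## Appendix E: Upper Bounds for Arbitrary Waveforms

Consider a rule with $R=R_\infty<\infty$ and $R_0\le\delta R$. Define

$$
\alpha=|\psi_1(\tau_{AB})\psi_2(\tau_{DC})|,\qquad \alpha'=|\psi_1(\tau_{AC})\psi_2(\tau_{DB})|,\qquad h=\sqrt{\alpha\alpha'} .
$$

Eq. (1), and the inequality of arithmetic and geometric means applied to Eq. (3), give

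$$
r_\infty-r_0\le\tfrac12P^2h^2,\qquad r_{\rm acc}\ge2P^3h/\eta^2 . \tag{18}
$$

Suppose that a weight $U\ge0$ satisfies, for some $V'>0$ and $J$,

$$
\int Uh^2\ge\frac{2V'R}{P^2},\qquad \int Uh\le\frac{\eta^2\delta R}{2P^3},\qquad \int Uh^4\le J .
$$

Hölder's inequality gives $(\int Uh^2)^3\le(\int Uh)^2\int Uh^4$. The pair rate cancels, leaving

$$
R\le\frac{\eta^4\delta^2J}{32\,V'^3}. \tag{19}
$$

We apply this inequality twice.

**Proof of Eq. (11).** Work with the recorded times. In $r_{RR}$, $r_{TT}$ and $r_{\rm acc}$, jitter replaces each $p_k$ by its convolution $f_k$ with a Gaussian of variance $2\sigma^2$. By the Cauchy-Schwarz inequality, the convolved interference term is at most twice the geometric mean of the convolved $r_{RR}$ and $r_{TT}$. Eq. (18) thus holds for the convolved densities, with

$$
h^4=f_1(\tau_{AB})f_1(\tau_{AC})f_2(\tau_{DB})f_2(\tau_{DC}).
$$

We take $U=w$ and $V'=1-\delta$. Since $|\hat f_k(\omega)|\le e^{-\sigma^2\omega^2}$, Parseval's theorem gives

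$$
\int h^4\,d^3t=\int|\hat f_1|^2|\hat f_2|^2\frac{d\omega}{2\pi}\le\frac1{4\sqrt\pi\,\sigma}.
$$

Using this value for $J$ in Eq. (19) proves Eq. (11).

**Upper bound in Eq. (12).** Work with the true times and the acceptance probability $W$. We first show that events with large amplitude cannot contribute much of the rate.

Use the coordinates $u=\tau_{AB}$, $v=\tau_{DC}$ and $k=(t_C+t_D-t_A-t_B)/2$, which have unit Jacobian. Varying $k$ moves one RR pair relative to the other and leaves $\alpha$ unchanged. By the Cauchy-Schwarz inequality,

$$
\int\alpha'\,dk=\int\Big|\psi_1\Big(\tfrac{u+v}2+k\Big)\,\psi_2\Big(\tfrac{u+v}2-k\Big)\Big|\,dk\le1 . \tag{20}
$$

At fixed $(u,v)$ with $\alpha>0$, the set $Z=\{k:\alpha'\ge\alpha/2\}$ therefore has length at most $2/\alpha$. Outside $Z$, we have $r_{\rm HOM}\ge r_{RR}/4$.

The jitter of $k$ has variance $\sigma^2$ and is independent of the jitter of $u$ and $v$. Hence $W(u,v,\cdot)$ is a nonnegative mixture of Gaussians of width $\sigma$. Each of them has at least the fraction $2Q(1/(\alpha\sigma))$ of its mass outside $Z$. Consequently,

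$$
\delta R\ge\int W\,r_{\rm HOM}\ge\tfrac12\int W\,r_{RR}\;Q\Big(\frac1{\alpha\sigma}\Big). \tag{21}
$$

Fix $q>0$ and set $\alpha_0=1/(q\sigma)$. Eq. (21) gives $\int_{\alpha>\alpha_0}Wr_{RR}\le2\delta R/Q(q)$. Exchanging B and C gives the same bound for $\int_{\alpha'>\alpha_0}Wr_{TT}$.

Wherever $h>\alpha_0$, the larger of $\alpha$ and $\alpha'$ exceeds $\alpha_0$, so

$$
\tfrac12P^2h^2\le2r_{RR}\mathbf 1_{\alpha>\alpha_0}+2r_{TT}\mathbf 1_{\alpha'>\alpha_0}.
$$

These events contribute at most $8\delta R/Q(q)$ to $R_\infty-R_0$. We may therefore use Eq. (19) with $U=W\mathbf 1_{h\le\alpha_0}$ and $V'=1-\delta-8\delta/Q(q)$.

To find $J$, note that $h^3\le(\alpha^2\alpha'+\alpha\alpha'^2)/2$. Both $\alpha^2\alpha'$ and $\alpha\alpha'^2$ have integral at most 1, by Eq. (20), its B-C counterpart and the normalization of the waveforms. Thus $\int Uh^4\le\alpha_0\int h^3\le\alpha_0$. Whenever $V'>0$, we obtain

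$$
R\le\frac{\eta^4\delta^2}{32\,q\sigma\,[1-\delta-8\delta/Q(q)]^3}. \tag{22}
$$

Finally, choose $q$ such that $Q(q)=\delta\ln(1/\delta)$. As $\delta\to0$, the bracket tends to 1 and $q\sim\sqrt{2\ln(1/\delta)}$. This gives $c_+=1/(32\sqrt2)$.

## Appendix F: Limit of Centered Rectangular Windows

Set $\gamma=1$, and let $c$ and $C$ denote positive absolute constants that may change from line to line. Let $\beta_B,\beta_C,\beta_D$ be the half-widths of the box, each capped at 1. By symmetry, we may assume $\beta_B\le\beta_C$. Define $\nu=\beta_B\beta_C\beta_D$ and $m=\min(\beta_C,\beta_D)$, so that $\nu\le m$.

By Eqs. (5) and (6),

$$
r_\infty-r_0\le2r_*e^{-(x_1+x_2+x_3)}\le2r_*e^{-(|\tau_{AB}|+|\tau_{AC}|+|\tau_{AD}|)/3}.
$$

The integral of this bound over any translate of the box is at most $CR_*\nu$. Averaging over the jitter gives $VR_\infty\le CR_*\nu$.

Suppose first that $\sigma\le1$. With probability at least $c$, the jitter moves the center of the box to true delays with $-\tau_{AB}$, $\tau_{AC}$ and $\tau_{AD}$ all in $[\sigma,2\sigma]$. Relative to this center, consider the sub-box

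$$
[-\beta_B,0]\times[\beta_C/2,\beta_C]\times[\beta_D/2,\beta_D].
$$

It has volume $\nu/4$. All its events are interleaved, with $x_2\ge\sigma+m/2$ and all gaps at most 3. Eq. (6) then gives $R_0\ge cR_*\nu(\sigma+m)^2$, and hence $\delta/V\ge c(\sigma+m)^2$.

Suppose next that $\sigma>1$. Because the box is symmetric and convex,

$$
W(0)\,e^{-|\mathbf t|^2/2}\le W(\mathbf t)\le W(0).
$$

The upper bound is Anderson's inequality [16]. The lower bound follows by averaging the shifted Gaussian density over opposite points of the box, since the jitter covariance is at least the identity. It follows that $R_0\ge cR_*W(0)$ and $VR_\infty\le CR_*W(0)$, so $\delta/V\ge c$. This case is therefore excluded for small $\delta$.

Restoring $\gamma$, we have shown for small $\delta$ that

$$
R_\infty\le CR_*\sqrt\delta,\qquad \gamma\sigma\le C\sqrt\delta .
$$

Finally, $h\le\gamma/2$ for MRRs, so Eq. (18) gives $\delta/V\ge8P/(\eta^2\gamma)$. Hence $R_*\le\eta^4\gamma\delta^2/(64V^2)$. Combining these three inequalities proves Eq. (13).
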